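\documentclass[12pt]{article}
\usepackage{amsfonts,amssymb,amsmath}

\newtheorem{thm}{Theorem}
\newtheorem{claim}{Claim}
\def\C{{\mathbb C}}
\def\Z{{\mathbb Z}}
\def\e{\varepsilon}
\def\diag{{\rm diag}}
\def\Ad{{\rm Ad}}
\def\pf{\noindent{\bf Proof: \ }}
\def\endpf{\hfill\vrule height6pt width6pt depth0pt\medskip}

\title{A quantitative version of the commutator theorem for determinant one matrices and complex semisimple groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $g$ be an $n\times n$ complex matrix with determinant one and condition number $\kappa$. We show that $g=xyx^{-1}y^{-1}$, where $x$ and $y$ have condition numbers at most $(2\kappa)^K$ and $K$ is an absolute constant. More generally, such a bound holds, with a single $K$, in all connected complex semisimple Lie groups.
\end{abstract}

\section{Introduction}

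Shoda \cite{sh} proved two commutator theorems for complex matrices. A matrix is of the form $BC-CB$ exactly when its trace is zero, and it is of the form $xyx^{-1}y^{-1}$ exactly when its determinant is one. In the second situation the condition number $\kappa(g)=\|g\|\|g^{-1}\|$, computed with the operator norm on $\ell_2^n$, satisfies $\kappa(xyx^{-1}y^{-1})\le\kappa(x)^2\kappa(y)^2$.

{\em Is every well conditioned matrix of determinant one a commutator of well conditioned matrices?} In other words, can $\kappa(x)$ and $\kappa(y)$ be bounded in terms of $\kappa(g)$ alone, whatever the dimension?

We show that they can, and that the bound is polynomial: one can have
\[
\kappa(x),\ \kappa(y)\le(2\kappa(g))^K
\]
with $K$ absolute. This is Theorem \ref{thm:sl}. Theorem \ref{thm:main} gives the same conclusion in every connected complex semisimple Lie group, with $K$ independent of the group. That every element of such a group is a commutator is a theorem of Pasiencier and Wang \cite{pw}; see also Ree \cite{re}.

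The corresponding question for Shoda's first theorem was posed by Johnson, Ozawa and Schechtman \cite{jos}, who wrote every zero trace $A$ as $BC-CB$ with $\|B\|\|C\|\le K_\e n^\e\|A\|$. Ravichandran and Srivastava \cite{rs} improved the estimate. Recently Shen, Wang and Zhi \cite{swz} and Tran \cite{tr} removed the dependence on $n$, and Wang \cite{wa} extended this to finite von Neumann algebras. For groups, the case $\kappa(g)=1$ is covered by Got\^o's theorem \cite{go}, and D'Andrea and Maffei \cite{dm} studied small commutators in a fixed compact group. We know of no earlier dimension free bound for a single commutator in $SL_n(\C)$.

The group problem has a difficulty which the additive one does not have. The additive proofs split $A$ into diagonal blocks of zero trace and place the spectra of the corresponding blocks of $B$ in different parts of a square. If $\zeta$ is a primitive $n$-th root of unity, however, the scalar matrix $\zeta$ has no smaller block of determinant one, and $xy=\zeta yx$ forces the spectrum of $y$ to be a regular $n$-gon. Most of our work concerns matrices close to a scalar. For these we give up all control of the arguments of the eigenvalues of $y$, and separate the eigenvalues by their moduli only.

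The algebraic scheme is Sourour's \cite{so}: conjugate $g$ to a matrix whose Gauss decomposition has prescribed pivots. Ellers and Gordeev \cite{eg} developed it for Chevalley groups. The greedy choice of an invertible corner in Claim \ref{cl:cut} and its use in Claim \ref{cl:step} have additive counterparts in \cite{swz}, and joining blocks by separating their spectra is the device of \cite{jos}. We use neither the additive theorem nor any paving theorem. Besides standard Lie theory we need one fact, due to Bhatia, Davis and McIntosh \cite{bdm}. If $A$ and $B$ are normal matrices whose spectra are at distance at least $\gamma>0$, then for every $Y$ of the appropriate size
\begin{equation}\label{eq:bdm}
XA-BX=Y\quad\mbox{has a solution with}\quad\|X\|\le c\|Y\|/\gamma,
\end{equation}
where $c$ is absolute. The two spectra may be interlaced.

\section{The main result}

All spaces are finite dimensional complex Hilbert spaces. We write $P_W$ for the orthogonal projection onto $W$ and $h_W=P_Wh|_W$ for the compression of $h$. From now on a commutator means $xyx^{-1}y^{-1}$.

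Each argument involves a parameter $M\ge2$. The symbol $O^*(a)$ denotes a number or operator of norm at most $M^ca$, where $c$ is an absolute constant which may change from line to line. An invertible operator, or a nonzero number, is {\em controlled} if it and its inverse are $O^*(1)$. A {\em controlled commutator} is a commutator of two controlled operators. For $0<a\le1$, an operator $P$ is {\em $a$-admissible} if it is controlled and $P-1=O^*(a)$. In each claim the exponents in the conclusion depend only on those in the hypotheses.

\begin{claim}\label{cl:glue}
Let $g=L\,\diag(D_1,\dots,D_r)\,U$ with $r\le50$, where $L$ and $U$ are controlled and are block lower and block upper unitriangular. If each $D_j$ is a controlled commutator, then so is $g$.
\end{claim}
\pf
Write $\diag(D_j)=xyx^{-1}y^{-1}$ with $x,y$ controlled and block diagonal. Put $b=y\,\diag(\tau^{-1},\dots,\tau^{-r})$ and $a=xbx^{-1}$, so that $g=Lab^{-1}U$. If $\tau$ is a large enough controlled number, then
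\begin{equation}\label{eq:contract}
\|a^kLa^{-k}-1\|\le4^{-k},\qquad\|b^{-k}Ub^k-1\|\le4^{-k}\qquad(k\ge1).
\end{equation}
Hence the products
\[
S=L(aLa^{-1})(a^2La^{-2})\cdots,\qquad R=U(b^{-1}Ub)(b^{-2}Ub^2)\cdots
\]
converge and are controlled. They satisfy $La=SaS^{-1}$ and $Ub^{-1}=Rb^{-1}R^{-1}$. With $s=Sx$ and $t=U^{-1}R$ we get $g=sbs^{-1}\,tb^{-1}t^{-1}$, which is the commutator of $st^{-1}$ and $tbt^{-1}$.
\endpf

Let $\delta(h)$ be the maximum of $|\langle he,f\rangle|$ over orthonormal pairs $e,f$, and let $\delta(h)=0$ in dimension at most one. The next claim separates the part of an operator which is far from scalar from a part which is close to scalar.

\begin{claim}\label{cl:cut}
Let $h$ be an operator on $H$.

(i) $\|h-\lambda\|\le6\delta(h)$ for every $\lambda$ in the numerical range of $h$.

(ii) Suppose $\dim H\ge3$ and $0<\eta\le\delta(h)$. There are $q\ge1$ and subspaces $V\subset T\subset H$ with $\dim T\le42q$ and $hV+h^*V\subset T$, such that the following hold. The space $V$ contains a $q$-dimensional subspace $F$ for which $P_Fh|_{V\ominus F}$ has a right inverse of norm at most $1/\eta$. The kernel of this map contains a $q$-dimensional subspace $E$ with $hE\subset V$. If $W=T^\perp$ is not zero, then $\delta(h_W)\le\eta$, and for every $\lambda$ in the numerical range of $h_W$,
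\[
\|(h-\lambda)P_W\|\le6\eta,\qquad\|P_W(h-\lambda)\|\le6\eta.
\]
\end{claim}
\pf
Put $\delta=\delta(h)$. Every unit vector $e$ satisfies $\|he-\langle he,e\rangle e\|\le\delta$. For orthonormal $e,f$, testing on the pair $(e\pm f)/\sqrt2$ gives $|\langle he,e\rangle-\langle hf,f\rangle|\le4\delta$. Writing an arbitrary unit vector as $\alpha e+\beta f$, we see that the numerical range has diameter at most $5\delta$. This proves (i).

For (ii), choose orthonormal pairs $e_i,f_i$ with $|\langle he_i,f_i\rangle|\ge\eta$, each pair orthogonal to $e_j,f_j,he_j,h^*f_j$ for all $j<i$, for as long as possible. Say we get $p$ pairs, and let $S$ be the span of all the $e_i,f_i,he_i,h^*f_i$. Then $\delta(h_{S^\perp})\le\eta$, and $\langle he_i,f_j\rangle=0$ for $i\ne j$.

Put $q=\max(1,\lfloor p/2\rfloor)$ and $F={\rm span}\{f_i\}_{i\le q}$. Since $\dim H\ge3q$, there is a $q$-dimensional $E$ orthogonal to $F+h^*F$. Set
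\[
V={\rm span}\{e_i\}_{i\le q}+F+E+hE,\qquad S'=S+V,\qquad T=S'+hS'+h^*S'.
\]
Then $\dim T\le3(4p+2q)\le42q$. The right inverse sends $f_i$ to $e_i/\langle he_i,f_i\rangle$. If $w\perp T$, then $w$, $hw$ and $h^*w$ lie in $S^\perp$, so the last assertion follows from (i) applied to $h_{S^\perp}$.
\endpf

Say that $h$ has a {\em $(q,a)$-corner}, where $0<a\le1$, if $h-1=O^*(a)$ and there is a $q$-dimensional subspace $F$ such that $\psi=P_Fh|_{F^\perp}$ has a right inverse which is $O^*(1/a)$. A corner lets us prescribe one block pivot in Gaussian elimination, and it survives the elimination.

\begin{claim}\label{cl:step}
Let $h$ have a $(q,a)$-corner. Let $E\subset\ker\psi$ have dimension at most $q$, and suppose $\|hv\|\ge M^{-c}\|v\|$ on $E$. For every $a$-admissible $P$ on $E$ there is a controlled $s$ such that the upper left block of $s^{-1}hs$ is $P$ and the Schur complement of this block has a $(q,a)$-corner.
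\end{claim}
\pf
Both $E$ and $hE$ lie in $F^\perp$. Write $P_E|_{hE}=\Omega\,|P_E|_{hE}|$ with $\Omega:hE\to E$ unitary, and put $E'=\{v+\Omega^*v:v\in E\}$. Since $\langle\Omega^*v,v\rangle\ge0$, the projection $P_{E'}$ is bounded below by $1/2$ on both $E$ and $hE$. Thus $\pi=(P_{E'}|_E)^{-1}P_{E'}$ is a projection onto $E$ of norm at most $2$, it vanishes on $F$, and $\pi h|_E$ is controlled.

Let $H_1=F^\perp\cap\ker\pi$. Composing a right inverse of $\psi$ with $1-\pi$ gives a right inverse $\rho:F\to H_1$ with $\rho=O^*(1/a)$. Fix an isometry $j:E\to F$ and define
\[
\iota=1_E+a\rho j,\qquad X=a^{-1}(P-\pi h\iota)j^*,\qquad\pi'=\pi+XP_F.
\]
As $\pi\iota=1_E$, we have $\pi h\iota-1=O^*(a)$, and so $X=O^*(1)$. The map
\[
s:E\oplus H_1\oplus F\to H,\qquad s(v,w,u)=\iota v+w+u-\iota Xu
\]
is controlled, because the first and last coordinates of its inverse are $\pi'$ and $P_F$. We have $\psi\iota=aj$, so the upper left block of $s^{-1}hs$ is $\pi'h\iota=\pi h\iota+aXj=P$.

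Since $s^{-1}hs-1=O^*(a)$, the Schur complement of $P$ is also $1+O^*(a)$. Its block from $H_1$ to $F$ is
\[
\psi'=\psi-ajP^{-1}(\pi h+X\psi).
\]
The operator $\psi'\rho-1$ is $O^*(1)$ and has range in $jE$, and substitution gives $\psi'\rho j=jP^{-1}\pi h|_E$. So $\psi'\rho$ is block triangular on $jE\oplus(F\ominus jE)$, with controlled diagonal blocks. It is therefore controlled, and $\rho(\psi'\rho)^{-1}$ is the required right inverse.
\endpf

\begin{claim}\label{cl:gauss}
Let $h$ be $a$-admissible with a $(q,a)$-corner, on a space of dimension $q_1+\dots+q_r+2q$, where $0\le r\le400$ and $1\le q_j\le q$. Let $P_j$ be $a$-admissible matrices of size $q_j$. There is an $a$-admissible $G$ of size $q$ such that, for every factorization $G=P'P''$ into $a$-admissible matrices,
\[
h=sLDUs^{-1},\qquad D=\diag(P_1,\dots,P_r,P',P''),
\]
with $s$ controlled and $L,U$ $a$-admissible and block lower and upper unitriangular.
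\end{claim}
\pf
The inverse of a Schur complement is a compression of the inverse, so the Schur complements in Claim \ref{cl:step} stay admissible. Applying that claim $r$ times reduces us to $r=0$. Then $\psi/a$ is a controlled isomorphism, and after a controlled similarity
\[
h=\begin{pmatrix}A&B\\ a\cdot1&A'\end{pmatrix}.
\]
Put $G=AA'-aB=1+O^*(a)$. Conjugation by $\left(\begin{smallmatrix}1&X\\0&1\end{smallmatrix}\right)$ with $X=(P'-A)/a$ makes the upper left block $P'$ and its Schur complement $P'^{-1}G$. The choice $P'=1$ shows that $G$ is controlled.
\endpf

We also need a relative version, in which the first few blocks do not interact with the rest of the space.

\begin{claim}\label{cl:layer}
Let $H=W\oplus T$ be an orthogonal sum, and let $V\subset T$ satisfy $hV+h^*V\subset T$. Suppose $h$ and $h_W$ are $a$-admissible and $h_V$ has a $(q,a)$-corner. Let $\dim T=q_1+\dots+q_r+2q$, with $q_j$ and $P_j$ as in Claim \ref{cl:gauss}, and let $f\le r$. Assume that either

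(a) $f=1$, $q_1=q$, and $h_V$ has a $q$-dimensional subspace $E$ as in Claim \ref{cl:step}, or

(b) $q=1$, $\dim V=f+2$, and $h_V$ is $a$-admissible.

\noindent Then the conclusion of Claim \ref{cl:gauss} holds in the form
\begin{equation}\label{eq:layer}
h=(1\oplus s)\begin{pmatrix}1&0\\ \ell&L\end{pmatrix}
\begin{pmatrix}h_W&0\\0&D\end{pmatrix}
\begin{pmatrix}1&u\\0&U\end{pmatrix}(1\oplus s)^{-1}.
\end{equation}
Here $\ell,u=O^*(a)$, and the first $f$ block rows of $\ell$ and the first $f$ block columns of $u$ are zero.
\end{claim}
\pf
The Schur complement $\hat h$ of $h_W$ is an $a$-admissible operator on $T$, and $\hat h_V=h_V$. Apply Claim \ref{cl:step} $f$ times, starting with $h_V$, and extend the resulting similarity by the identity on $T\ominus V$. Eliminate the same $f$ blocks in $\hat h$. What remains has a $(q,a)$-corner, since one of its compressions is what remains of $h_V$. Apply Claim \ref{cl:gauss} to it.

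We get $\hat h=sLDUs^{-1}$, where the first $f$ block columns of $s$ have range in $V$ and the first $f$ block rows of $s^{-1}$ vanish on $T\ominus V$. Now (\ref{eq:layer}) holds with $\ell=s^{-1}P_Th\,h_W^{-1}$ and $u=h_W^{-1}P_Whs$. The last assertion follows from $P_VhP_W=0=P_WhP_V$.
\endpf

The next claim is the heart of the proof.

\begin{claim}\label{cl:scalar}
There is an absolute constant $c_0$ with the following property. Suppose
\[
\|h-\lambda_0\|\le M^{-c_0}|\lambda_0|,\qquad M^{-1}\le|\lambda_0|\le M,\qquad M^{-q_0}\le|\det h|\le M^{q_0},
\]
where $q_0\ge0$ is an integer, and $\det h=1$ if $q_0=0$. Then $N_0\oplus h$ is a controlled commutator for some controlled diagonal matrix $N_0$ of size $q_0$.
\end{claim}

The plan is to cut the space into layers, on which $h$ is closer and closer to a scalar, and to factor each layer by Claim \ref{cl:layer}. If the resulting pivots are listed as $d_1,d_2,\dots$ and $z_i=d_1\cdots z_i$, then $N_0\oplus h$ is a quotient of two matrices with the same eigenvalues $z_i$. The number of layers is not bounded. We must therefore list the pivots in an order which makes the costs of diagonalizing the two matrices summable over the layers.

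\medskip
\pf
None of the exponents below depends on $c_0$, which is chosen last.

\smallskip\noindent{\em Step 1: the layers.}
Put $\e=M^{-15}$ and let $H_1$ be the whole space. Suppose $H_l$ is defined and $a_l=\delta(h_{H_l})>0$. We define one or two layers of {\em level} $l$.

If $\dim H_l\le392$, call $H_l$ a {\em terminal service layer} and stop. Otherwise take a $130$-dimensional $V\subset H_l$ containing a pair at which $\delta(h_{H_l})$ is attained. Take a $390$-dimensional $T\subset H_l$ containing $V+h_{H_l}V+h_{H_l}^*V$, and call it a {\em service layer}. Let $H_l'=H_l\ominus T$. If $\delta(h_{H_l'})<\e a_l$, put $H_{l+1}=H_l'$. If not, apply Claim \ref{cl:cut}(ii) to $h_{H_l'}$ with $\eta=\e a_l$. Call the resulting space $T$ a {\em bulk layer}, and let $H_{l+1}$ be its complement in $H_l'$.

We have $a_{l+1}\le\e a_l$. At the end we are left with a space $Z$, possibly zero, on which the compression of $h$ is scalar. Choose $\lambda$ in the numerical range of $h_Z$, or of the compression to the last layer if $Z=0$. Put $\tilde h=h/\lambda$ and replace each $a_l$ by $a_l/|\lambda|$. By Claim \ref{cl:cut}(i),
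\[
\|\tilde h_{H_l}-1\|\le6a_l,\qquad a_1\le2M^{-c_0}.
\]

For a layer $T$ of level $l$, let $W$ be the sum of $Z$ and all later layers. We apply Claim \ref{cl:layer} to $\tilde h_{W\oplus T}$ with $a=a_l$. In a service layer we use (b), with $f=128$. In a bulk layer we use (a), with $r\le40$. The first $f$ blocks of $D$ are called {\em free} and the others {\em bound}. In a terminal service layer we use Claim \ref{cl:gauss} with $q=1$, and call all blocks free.

\smallskip\noindent{\em Step 2: the pivots.}
All blocks will be normal, so after a unitary change of basis in each block we may take $D$ diagonal. The {\em pivots} are the diagonal entries of the matrices $\lambda D$, of $h_Z$ and of $N_0$. Choose $\sigma=\pm1$ so that $\mu=\sigma\log|\lambda|\ge0$, and call $\sigma\log|z|$ the {\em height} of $z$. Note that $\mu\le2\log M$.

In a layer $T$ of level $l$, $\det D$ is the determinant of a Schur complement which is within $12a_l$ of the identity. So the sum of the heights of its pivots is known before we choose them, and it equals $(\mu+O(a_l))\dim T$.

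Each level will be given a {\em drift} $\nu\in\{0,\mu\}$ with $\mu-\nu=O^*(a_l)$. The {\em excess} of a pivot is its height minus the drift. Put $\beta=e^{\sigma(\nu-\mu)}$.

In a bulk layer take $P_j=\beta\cdot1$ for $j\ge2$. With the polar decomposition $G=\Omega|G|$, take $P'=\beta\Omega$ and $P''=\beta^{-1}|G|$. Only $P_1$ and $P''$ can then have nonzero excesses. The total excess of the layer is $O^*(qa_l)$, and we choose the positive diagonal block $P_1$ to carry it. If $\nu=\mu$, divide it equally among the $q$ pivots of $P_1$. If $\nu=0\ne\mu$, round these equal heights up or down to $\mu\Z$, changing their sum by at most $\mu$. In both cases the excesses in $P''$ are each $O^*(a_l)$ and their sum is $O^*(a_l)$. Order them so that all their partial sums are $O^*(a_l)$.

In a service layer of dimension $m$, give the last $m-1$ entries of $D$ the value $\beta e^{\sigma Ja_l}$, where $J$ is specified below. These pivots have excess $Ja_l$. The first pivot, which we call the {\em return pivot}, is chosen to make $\det D$ correct. This is consistent with Claims \ref{cl:gauss} and \ref{cl:layer}, in which only the last entry cannot be prescribed. The return pivot has excess $-(m-1)Ja_l+O^*(a_l)$, with an error term independent of $J$. The other free pivots of the layer are called {\em jumps}. A service layer which is not terminal has $127$ jumps.

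Let $w\ge1$ be a controlled number such that $wa_l$ bounds the excesses in $P_1$ and $P''$, the partial sums in $P''$, and the error term in the return pivot. It depends on the bound for $(\mu-\nu)/a_l$, but not on $J$. Put $J=100w$.

Do this first for $\nu=\mu$, obtaining $w_0$ and $J_0$. Call level $l$ {\em fine} if $10^4J_0a_l\le\mu$, and give the fine levels drift $\mu$. The other levels, which come first, are called {\em coarse}. They satisfy $\mu=O^*(a_l)$, so we may give them drift $0$, with constants $w_1$ and $J_1$. For $c_0$ large all the blocks we prescribed are $a_l$-admissible. The pivots of the fine levels and of $Z$ have heights in $[\mu/2,3\mu/2]$.

Finally choose a controlled diagonal $N_0$ with $\det N_0\det h=1$. If $\mu>0$, arrange by rounding that all but one of its entries have heights in $\mu\Z$.

\smallskip\noindent{\em Step 3: the order.}
Given a listing $d_1,d_2,\dots$ of all the pivots, put $z_0=1$ and $z_i=d_1\cdots z_i$. Call $z_{i-1}$ the {\em start} and $z_i$ the {\em end} of $d_i$. Two sets of pivots are {\em $\gamma$-separated} if, for any pivot from the first set and any from the second, the heights of the two starts differ by at least $\gamma$, and so do the heights of the two ends. We construct a listing with three properties.
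\begin{itemize}
\item[(P1)] All $z_i$ are controlled.
\item[(P2)] Different blocks in one layer of level $l$ are $a_l$-separated.
\item[(P3)] If $l$ is the $j$-th coarse level or the $j$-th fine level, then the bound pivots of a layer of level $l$ are $\e^{-(j-1)/2}a_l$-separated from the pivots of all later layers and of $Z$.
\end{itemize}

Consider one of the two families of levels, coarse or fine, with its constants $w$ and $J$. While discussing a family we number its levels from $1$. A {\em station} is either the string of all bound pivots of a service layer, or one bound block of a bulk layer, with $P''$ ordered as above. Each level has at most $42$ stations. Order the stations according to their layers, and assign those of level $k$ to the service layer of level $k'=\max(1,\lfloor k/2\rfloor)$.

The {\em track} of the family is the following list. For $l=1,2,\dots$, write down the stations assigned to service layer $l$, each followed by a jump of that layer, and then the unused jumps of that layer. One jump of service layer $1$ is held back and placed at the very end. There are enough jumps, since a layer is assigned at most $126$ stations and a terminal layer is assigned none.

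Negative excesses occur on the track only inside the blocks $P''$. So a stretch of the track which meets only stations of levels at least $k$ loses at most $2w\sum_{i\ge k}a_i\le4wa_k$ in these blocks. Measure position on the track by the running sum of the excesses. We obtain two facts.
\begin{itemize}
\item[(T1)] Every position after the jump which follows a station of level $k$ exceeds every position in that station by at least $Ja_{k'}/2$.
\item[(T2)] For two different pivots of service layer $l$ on the track, the starting positions differ by at least $Ja_l/2$, and so do the ending positions.
\end{itemize}
For (T2), note that each of the two pivots has excess $Ja_l$ and that only stations of levels at least $l$ lie between them. In (T1), all later stations and all jumps of later layers come after the jump in question, and $a_{k'}\ge\e^{-(k-1)/2}a_k$. Thus (P2) and (P3) will hold for pairs of pivots on one track, provided that differences of heights are at least as large in modulus as differences of positions.

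The listing has three parts. The first consists of the return pivot of the first coarse level, followed by the coarse track. Here the drift is zero, so heights and positions differ by a constant. Let $t_1$ be the height reached. With the coarse constants,
\[
|t_1|\le3wa_1+800\e Ja_1\le Ja_1/10.
\]
All heights on the track, up to the start of its last jump, are at most
\[
t_1-Ja_1+4wa_1\le-0.8Ja_1.
\]
The return pivot starts at height $0$, and it ends at least $Ja_1/2$ below the end of every other pivot of its layer. So it is separated from these as (P2) requires. In the rest of the listing the height will never be less than $\min(0,t_1)$. This gives all remaining cases of (P2) and (P3) for the coarse layers. If there are no coarse levels, the first part is empty and $t_1=0$.

Choose $1\le\Lambda=O(\log M)$ which bounds the modulus of the height of every pivot. Let it also bound the sum of $|t_1|$ and the moduli of the heights of the coarse return pivots and of the exceptional entry of $N_0$.

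The second part contains the fine track, and is empty if there are no fine levels. Each pivot on this track raises the height by about $\mu>0$, so we must interrupt it from time to time. Call an unused pivot a {\em descent} if its height is a negative multiple of $\mu$. Let $\Sigma$ be the sum of the heights of the pivots on the fine track. The heights of all pivots add up to zero, so the descents have total size at least $\Sigma-\Lambda$.

If $\Sigma\le4\Lambda$, list the fine track without interruption. Otherwise select descents whose total size lies in $[\Sigma-4\Lambda,\Sigma-3\Lambda]$. Follow the track, but insert a selected descent whenever one remains and the height is at least $t_1+\Lambda$. While selected descents remain, the height stays in $[t_1,t_1+2\Lambda]$, and afterwards it increases. In either case the height stays in $[t_1,t_2]$, where $t_2\le t_1+4\Lambda$ is the final height.

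Modulo $\mu$, differences of heights on the fine track equal differences of positions. With the fine constants, the latter are at most $800Ja_1\le\mu/10$ in modulus. So the differences of heights are at least as large, as required.

The third part lists the remaining pivots. As long as there remain both pivots of negative height and pivots of nonnegative height, take one of the former if the current height is at least $t_2+\Lambda$, and one of the latter if not. When one kind is exhausted, the others bring the height monotonically to $0$. The height stays at least $\min(0,t_2)\ge\min(0,t_1)$ and is $O(\Lambda)$, so (P1) holds.

Suppose there are fine levels. Their pivots which are not on the track, and the pivots of $Z$, lie in the third part. Each starts at height at least $t_2$ and ends at height at least $t_2+\mu/2$. Each pivot on the fine track starts at height at most $t_2-\mu/2$ and ends at height at most $t_2$. The two sets are thus $\mu/2$-separated, which gives the remaining cases of (P2) and (P3).

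\smallskip\noindent{\em Step 4: diagonalization.}
If $Y$ is $Z$, a layer, or a sum of these, let $A_Y$ and $B_Y$ be the diagonal matrices of the ends and the starts of its pivots. Starting with $Y=Z$ and adding the layers from last to first, we construct $S_Y$ and $R_Y$ such that
\begin{equation}\label{eq:two}
h_Y=(S_YA_YS_Y^{-1})(R_YB_Y^{-1}R_Y^{-1}).
\end{equation}
Take $S_Z=R_Z=1$. Let $Y=W\oplus T$, where $T$ has level $l$ and (\ref{eq:two}) is known for $W$. Since $\lambda D=A_TB_T^{-1}$, formula (\ref{eq:layer}) shows that $(1\oplus s)^{-1}h_Y(1\oplus s)$ is the product of
\[
\begin{pmatrix}1&0\\ \ell&L\end{pmatrix}
\begin{pmatrix}S_WA_WS_W^{-1}&0\\0&A_T\end{pmatrix}
\quad\mbox{and}\quad
\begin{pmatrix}R_WB_W^{-1}R_W^{-1}&0\\0&B_T^{-1}\end{pmatrix}
\begin{pmatrix}1&u\\0&U\end{pmatrix}.
\]
We diagonalize the first factor. The transpose of the second is treated in the same way, with starts in place of ends. By (P1), two of the $z_i$ whose heights differ by $\gamma$ are at distance at least $M^{-c}\gamma$, and so are their inverses.

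Let $A_i$ denote the blocks of $A_T$. We have $LA_T=QA_TQ^{-1}$, where $Q$ is block lower unitriangular and its blocks are found in order of increasing $i-k$ from
\[
Q_{ik}A_k-A_iQ_{ik}=\sum_{k\le p<i}L_{ip}A_pQ_{pk}.
\]
Since $L-1=O^*(a_l)$ and the number of blocks is bounded, (P2) and (\ref{eq:bdm}) show that $Q$ is controlled. Conjugating by $(S_W\oplus Q)^{-1}$ turns the first factor into
\[
\begin{pmatrix}A_W&0\\ Q^{-1}\ell S_WA_W&A_T\end{pmatrix}.
\]
The free blocks come first, so the free rows of $Q^{-1}\ell$ vanish. We can therefore solve $XA_W-A_TX=Q^{-1}\ell S_WA_W$ with $X$ supported on the bound rows. By (P3) and (\ref{eq:bdm}), $\|X\|\le M^c\e^{(j-1)/2}\|S_W\|$, where $j$ is the number of the level in its family. Put
\[
S_Y=(S_W\oplus sQ)\begin{pmatrix}1&0\\X&1\end{pmatrix}.
\]
Then $n_Y=\max(\|S_Y\|,\|S_Y^{-1}\|)$ satisfies
\begin{equation}\label{eq:rec}
n_Y\le\max(n_W,M^c)\big(1+M^c\e^{(j-1)/2}n_W\big).
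\end{equation}

Suppose we enter a family with a controlled bound $n_*\ge M^c$. Since $\e\le1/M$, there is an absolute $j_0$ such that $4n_*M^c\sum_{j>j_0}\e^{(j-1)/2}\le\log2$. Each level has at most two layers, so by (\ref{eq:rec}) and induction the bound stays below $2n_*$ through all levels with $j>j_0$. At most $2j_0$ further uses of (\ref{eq:rec}) leave it controlled. Doing this for the fine family and then for the coarse one, we get (\ref{eq:two}) for $h$ itself with controlled $S$ and $R$.

Adding the diagonal summand gives $N_0\oplus h=SAS^{-1}RB^{-1}R^{-1}$ with $S,R$ controlled, where $A$ and $B$ contain the ends and the starts of all the pivots. The last $z_i$ equals $1=z_0$, so $A=\Pi B\Pi^{-1}$ for a permutation matrix $\Pi$. Hence $N_0\oplus h$ is the commutator of $S\Pi R^{-1}$ and $RBR^{-1}$.
\endpf

\begin{thm}\label{thm:sl}
There is an absolute constant $K$ such that, for every $n$ and every $g\in SL_n(\C)$, there are $x,y\in SL_n(\C)$ with
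\[
g=xyx^{-1}y^{-1}\qquad\mbox{and}\qquad\kappa(x),\ \kappa(y)\le(2\kappa(g))^K.
\]
\end{thm}
\pf
Put $\kappa=\kappa(g)$, so that $\|g^{\pm1}\|\le\kappa$. Let $M=(2\kappa)^{42}$ and $\eta=M^{-c_0}/(24\kappa)$. It is enough to show that $g$ is a controlled commutator, since the two factors can then be scaled to have determinant one.

If $\delta(g)<\eta$, Claim \ref{cl:cut}(i) shows that Claim \ref{cl:scalar} applies with $q_0=0$. So assume $\delta(g)\ge\eta$. If $n=2$, Claim \ref{cl:gauss} with $a=1$ gives $g=sLUs^{-1}$, and Claim \ref{cl:glue} finishes the proof.

If $n\ge3$, take $q$, $V$, $T$ and $W$ from Claim \ref{cl:cut}(ii). Suppose $W\ne0$, and let $\lambda_0$ be in the numerical range of $g_W$. From $\|(g-\lambda_0)P_W\|\le6\eta\le1/(4\kappa)$ we get
\[
\frac3{4\kappa}\le|\lambda_0|\le\kappa,\qquad\|g_W-\lambda_0\|\le M^{-c_0}|\lambda_0|,\qquad\|g_W^{-1}\|\le2\kappa.
\]
The Schur complement $\hat g$ of $g_W$ satisfies $\|\hat g^{\pm1}\|\le2\kappa$ and has size at most $42q$. As $\det g_W\det\hat g=1$, it follows that $M^{-q}\le|\det g_W|\le M^q$. Claim \ref{cl:scalar} gives a controlled $N_0$ of size $q$ such that $g_W\oplus N_0$ is a controlled commutator. If $W=0$, take $N_0=1$.

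Apply Claim \ref{cl:layer}(a) with $a=1$ and $r\le40$, taking $P_1=N_0$ and $P_j=1$ for $j\ge2$. Comparing determinants gives $\det G=1$. Let $P'$ and $P''$ be the polar factors of $G$. Each is normal, controlled and of determinant one. Its eigenvalues can be ordered so that their partial products $z_i$ are controlled, and it is then unitarily equivalent to the commutator of a cyclic permutation matrix and $\diag(z_{i-1})$.

The first block row of $\ell$ and the first block column of $u$ vanish, so in (\ref{eq:layer}) we may treat $g_W\oplus N_0$ as one diagonal block. All diagonal blocks are now controlled commutators, and Claim \ref{cl:glue} applies.
\endpf

Let ${\cal G}$ be a connected complex semisimple Lie group. A compact real form and the Killing form give its Lie algebra an inner product, and we put $|g|=\|\Ad\,g\|$. Then $|g^{-1}|=|g|\ge1$, and $|g|=\kappa(g)$ in $SL_n(\C)$.

\begin{thm}\label{thm:main}
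There is an absolute constant $K$ such that every element $g$ of every connected complex semisimple Lie group ${\cal G}$ can be written as $g=xyx^{-1}y^{-1}$ with $x,y\in{\cal G}$ and $|x|,|y|\le(2|g|)^K$.
\end{thm}
\pf
Passing to the universal cover and then to its factors, we may assume that ${\cal G}$ is simple and simply connected. By Theorem \ref{thm:sl} we may assume it is not of type $A$. Put $M=2|g|$, and call $x\in{\cal G}$ controlled if $\Ad\,x$ is. We reduce the problem to the derived group ${\cal L}$ of a proper Levi subgroup whose simple factors are of type $A$ or of rank at most $8$. A bounded number of such reductions leads to type $A$ or to the trivial group.

Fix a maximal torus compatible with the compact form, and a Borel subgroup ${\cal B}$ containing it. Some conjugate of $g$ lies in ${\cal B}$. By the Jordan decomposition, its torus component $t$ can be any member of a certain orbit of the Weyl group. By the Iwasawa decomposition the conjugating element can be taken in the compact form, so that $|g|$ does not change.

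We first choose $t$ in its orbit, and a simple root $\alpha$ with fundamental weight $\omega$, such that
\begin{equation}\label{eq:root}
\omega(t)\mbox{ is controlled},\qquad\omega(t)-1=O^*(|\alpha(t)-1|).
\end{equation}
Here roots and weights are viewed as characters. Every root $\beta$ satisfies $|\beta(t)|\le M$.

Suppose the rank is at most $8$. Then the first condition is automatic. Let $c_1>0$ be a small absolute constant. If $|\beta(t)-1|\ge c_1$ for some root $\beta$, move $\beta$ to a simple root $\alpha$ by the Weyl group. Otherwise $t=\zeta\exp H$, with $\zeta$ central and $H$ small. As ${\cal G}$ is not of type $A$, some fundamental weight $\omega$ is a root, and so $\omega(\zeta)=1$. The Weyl orbit of the corresponding $\alpha$ spans the dual of the Cartan subalgebra. So after a Weyl conjugation $\|H\|=O(|\alpha(t)-1|)$, and (\ref{eq:root}) follows.

Suppose the rank is $n\ge9$, so that the type is $B$, $C$ or $D$. Take $k$ even with $n-k\in\{4,5\}$. In the usual coordinates let
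\[
\alpha=e_k-e_{k+1},\qquad\omega=(e_1+e_2)+\dots+(e_{k-1}+e_k).
\]
Choose $t$ in its orbit to maximize $d=|\alpha(t)-1|$. Each bracket is in the Weyl orbit of $\alpha$, so its value at $t$ is within $d$ of $1$. The Weyl group can change the sign of any bracket but the last, while fixing $\alpha$ and the other brackets. If $d\ge1/2$, choose the signs to balance the logarithms of the moduli, so that $M^{-2}\le|\omega(t)|\le M^2$. If $d<1/2$, the principal logarithms of the values of the brackets have modulus at most $2d$. Among any three such numbers, two have a sum or difference of modulus at most $2d$. So suitable signs give $\omega(t)=e^\xi$ with $|\xi|\le6d$. In both cases (\ref{eq:root}) holds.

Write $g=mv_0$, where $m$ is in the Levi subgroup with the single simple root $\alpha$ and $v_0$ is in the unipotent radical of the corresponding parabolic subgroup. Since $\Ad\,m$ is a block diagonal part of $\Ad\,g$, we have $|m|\le|g|$. In the two-dimensional representation of this Levi subgroup with highest weight $\omega$, the element $m$ is a controlled upper triangular matrix $m_0$ with diagonal entries $\omega(t)$ and $\omega(t)/\alpha(t)$. Claim \ref{cl:cut}(i) and (\ref{eq:root}) give $m_0-1=O^*(\delta(m_0))$.

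If $\delta(m_0)>0$, conjugate by an element of $SU(2)$ so that the lower left entry has modulus $\delta(m_0)$. Conjugation by a controlled upper unitriangular matrix then makes the upper left entry $1$. If $\delta(m_0)=0$, that entry is $1$ already. We perform these conjugations in the subgroup $SL_2$ attached to $\alpha$, which normalizes the unipotent radical containing $v_0$. After a controlled conjugation we thus have $g=Lp$, where $L$ is a controlled element of the root subgroup of $-\alpha$, $p\in{\cal B}$, and $\omega$ is trivial on the torus component of $p$.

Now consider the maximal parabolic subgroup obtained by omitting $\alpha$, and let ${\cal L}$ be the derived group of its Levi subgroup. As ${\cal G}$ is simply connected, $\ker\omega$ is a maximal torus of ${\cal L}$. Therefore
\[
g=Lg'U,
\]
with $g'\in{\cal L}$, with $U$ in the unipotent radical and $L$ in the opposite one. As before $|g'|\le|p|$, so all three factors are controlled.

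The norm in ${\cal G}$ of an element of ${\cal L}$ lies between its norm in ${\cal L}$ and an absolute power of that norm. By the Cartan decomposition it is enough to check that, on the real Cartan subspace of ${\cal L}$, every root of ${\cal G}$ is bounded by an absolute multiple of the largest root of ${\cal L}$. This is clear for rank at most $8$. For higher rank it holds because each $|e_i|$ is bounded by the largest root of ${\cal L}$.

The theorem for ${\cal L}$ thus gives $g'=xyx^{-1}y^{-1}$ with controlled $x,y\in{\cal L}$. Let $z$ be an element of the torus at which $\alpha$ takes the value $\tau$ and all other simple roots take the value $1$. It commutes with ${\cal L}$, so $g=Lab^{-1}U$ with $b=yz$ and $a=xbx^{-1}$. Grade the Lie algebra by the coefficient of $\alpha$. There are at most $13$ pieces, and they are orthogonal. The maps $\Ad\,x$ and $\Ad\,y$ preserve the degree, $\Ad\,L-1$ lowers it, $\Ad\,U-1$ raises it, and $\Ad\,z$ is $\tau^j$ in degree $j$. So (\ref{eq:contract}) holds in the adjoint representation for a controlled $\tau$. The two infinite products in the proof of Claim \ref{cl:glue} lie in the two unipotent radicals, on which $\Ad$ is a closed embedding. They therefore converge in ${\cal G}$, and that proof writes $g$ as a controlled commutator.
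\endpf

\section{Concluding remarks}

1. Since $|xyx^{-1}y^{-1}|\le|x|^2|y|^2$, no bound smaller than a power of $|g|$ is possible in Theorems \ref{thm:sl} and \ref{thm:main}. The exponent which the proof gives is very large, and we do not know the best one. We also do not know whether $(2|g|)^K$ can be replaced by $|g|^K$. That would say that an element close to the compact form is a commutator of elements comparably close to it.

\medskip\noindent
2. Theorem \ref{thm:main} does not extend to all real semisimple groups, because $-1$ is not a commutator in $SL_2({\mathbb R})$.

\medskip\noindent
3. One motivation given in \cite{jos} for a dimension free additive bound was to describe the commutators in the Wright factors, the tracial ultraproducts of the algebras $M_n(\C)$. Theorem \ref{thm:sl} does the same for their groups of invertible elements. It shows at once that an invertible element $(g_n)$ of the $\ell_\infty$ sum of the algebras $M_n(\C)$ is a single commutator of invertible elements if and only if $\det g_n=1$ for all $n$. Now let $g$ be an invertible element of a Wright factor, with Fuglede--Kadison determinant one. Lifting its polar factors gives an invertible lift $(g_n)$ with $|\det g_n|^{1/n}\to1$ along the ultrafilter. After multiplication by scalars which tend to $1$, we have $\det g_n=1$. So $g$ is a single commutator, and its factors obey the bound of Theorem \ref{thm:sl}.

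\end{document}
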